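\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\demph}[1]{\textbf{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cj}{\operatorname{cj}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pt}{\bullet}

\title{Unsolvable word problems for weak $\infty$-categories via braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

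\begin{abstract}
A freely generated weak higher category obeys only the laws that coherence forces on it. We show that no algorithm can recognise these laws. The word problem of every finitely presented group reduces to deciding equivalence of $4$-cells in a single Batanin--Leinster weak $\infty$-category, freely generated by one object, one $2$-cell and two $4$-cells. So the word problem for free weak $n$-categories is unsolvable for $4\le n\le\infty$, although by a theorem of Makkai it is solvable for free strict ones.

This is not an accident of one definition. We prove the same result for Trimble $\infty$-categories, for $(\infty,n)$-categories, and for the algebras of any contractible globular operad in which the braids of the Eckmann--Hilton argument do not collapse. No theory of this kind, however semistrict, has computable normal forms for cells up to equivalence.
\end{abstract}

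\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The purpose of this paper is to prove that the word problem for free weak $\infty$-categories has no algorithmic solution.

A coherence theorem in the sense of Mac Lane \cite{mac} describes a free structure well enough to decide when two composites agree. For higher categories, the problem can be located using the work of Cheng and Leinster \cite{cl}. They obtain the Batanin--Leinster theory of weak $\infty$-categories, and an infinite-dimensional form of Trimble's theory, as limits of ``incoherent'' $n$-dimensional theories. These have composites and constraint cells up to dimension $n$, but lack the coherence axioms at the top. The axioms come from the next stage of the limit: two $n$-cells are to be identified when an $(n+1)$-cell joins them. So one wants to answer the following question, the \emph{word problem}.
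\begin{quote}
Given two parallel cells of a finitely generated free weak $\infty$-category, are they equivalent?
\end{quote}

For strict $\infty$-categories, Makkai \cite{mak} gave an algorithm that works in every dimension. For weak $2$-categories the problem reduces to the strict one, and Delpeuch and Vicary \cite{dv1} solved it efficiently. In dimension $3$ they showed that it is at least as hard as recognising the unknot, and conjectured that it is solvable \cite{dv2}. Semistrict theories such as \cite{frrv} decide part of the equivalence relation by normalisation, and it is natural to ask whether some such theory could decide all of it. To our knowledge the problem was not known to be unsolvable in any dimension.

We show that it is unsolvable from dimension $4$ onwards. We exhibit a weak $\infty$-category freely generated by four cells, with the following property (Theorem~\ref{main}). From a finite presentation of a group $Q$ and a word $w$ in its generators, one can compute a $4$-cell $u_w$ such that
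\[
u_w \text{ is equivalent to } u_{w'}\quad\Longleftrightarrow\quad w=w'\text{ in }Q.
\]

Three points need care. First, our generators are not invertible. In a free $\infty$-\emph{groupoid}, a generator imposes a relation one dimension down, so unsolvability is immediate from group theory. In a free $\infty$-category a generator can never be cancelled. Indeed, for a fixed presentation the cells $u_w$ all have the same boundary and use each $4$-dimensional generator the same number of times. They differ only in their constraint cells.

Secondly, to prove two cells inequivalent we need a model that separates them. Fundamental $\infty$-groupoids of spaces will not do. Our cells differ by conjugating a $4$-cell by a $3$-cell, and in a space this has no effect.

Finally, we want the result to be independent of the definition. We therefore treat any contractible globular operad, under one hypothesis, that it ``detects braids''. Some hypothesis is necessary, since the operad for strict $\infty$-categories is contractible. Ours is a small part of the expectation that doubly degenerate $3$-categories should be braided monoidal categories \cite{js}.

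The idea of the proof is as follows. A $2$-cell on an identity has a braiding, so its sixth power $X$ carries an action of a product of two free groups by constraint $3$-cells. Let $\alpha$ be a $4$-cell from $1_X$ to itself, and $\beta$ a $4$-cell from a braid $b$ to $1_X$. Moving $\alpha$ once around $\beta$ conjugates $\alpha$ by $b$. So in the presence of several conjugates of $\beta$, the cell $\alpha$ can be conjugated by any element of the subgroup generated by their sources. We show that it can be conjugated by nothing else. This turns the word problem into a membership problem for subgroups.

In Section~\ref{background} we recall what we need about globular operads. In Section~\ref{braids} we construct the braids and state the main theorem. In Section~\ref{trimble} we verify its hypothesis for the Trimble and Batanin--Leinster theories, using the terminal coalgebra description of \cite{cl}. The proof of the main theorem then has three steps.
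\begin{enumerate}
\item Encode $Q$ by a subgroup $H$ of a product of free groups (Section~\ref{groups}).
\item Show that elements of the same coset of $H$ give equivalent cells (Section~\ref{positive}).
\item Build a weak $4$-category in which different cosets give different cells (Section~\ref{negative}).
\end{enumerate}
These are assembled in Section~\ref{conclusion}, where we also treat $(\infty,n)$-categories. One verification is postponed to the Appendix.

The group theory we use is classical. The subgroups are those of Mihailova \cite{mih}, and Makanina \cite{makanina} transferred them to braid groups. The closest earlier result that we know is that of Liberman and Teicher \cite{lt}, who used such subgroups to show that Hurwitz equivalence of factorisations in braid groups is undecidable. Moving one cell around another is a form of Hurwitz move, or of the Peiffer relation in a crossed module. The model in Section~\ref{trimble} is similar to the configuration models of Joyal and Kock \cite{jk} and of Cheng and Corner \cite{cc}.

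We do not settle dimension $3$. We also consider only the existence of an equivalence between two cells, and not whether two given equivalences agree.

\subsection*{Assumed background}

We assume familiarity with globular operads \cite[Chapters 8 and 9]{lei}, and with the Novikov--Boone theorem that some finitely presented group has unsolvable word problem \cite{ls}.

\subsection*{Notation and terminology}

As in \cite{cl}, an $\infty$-category may have non-invertible cells in every dimension. All maps of algebras are strict. We write $B_k$ for the braid group on $k$ strands, and $\cj_g$ for conjugation $h\mapsto ghg^{-1}$. The cells that we use are as follows.
\[
\begin{array}{c|l|l}
\text{dimension}&\text{generators}&\text{other cells}\\ \hline
0&\pt&\\
1&&\text{the identity } i\\
2&x&Y=x^3,\quad X=x^6\\
3&&\text{braids}\\
4&\alpha,\ \beta&u_w\\
5&&\text{equivalences between the } u_w
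\end{array}
\]

\section{Background on globular operads}\label{background}

A globular operad $P$ has a set $P(\pi)$ of operations for each pasting scheme $\pi$. If $\pi$ has dimension $n\ge1$, these have sources and targets in $P(\partial\pi)$. An operation of arity $\pi$ acts on an algebra by turning a $\pi$-shaped diagram into an $n$-cell. Schemes may be degenerate: an $(n-1)$-dimensional scheme can also be regarded as $n$-dimensional.

\begin{definition}
A \demph{contraction} on $P$ assigns an operation $\theta\to\theta'$ in $P(\pi)$ to each scheme $\pi$ of positive dimension and each parallel pair $\theta,\theta'\in P(\partial\pi)$. We write $L$ for the initial operad with contraction.
\end{definition}

Throughout, $P$ is a globular operad with a contraction. So there is a canonical map $L\to P$, and every $P$-algebra is an $L$-algebra.

\begin{examples}
The algebras for $L$ are the Batanin--Leinster weak $\infty$-categories \cite{bat,lei}. The algebras for the terminal operad are the strict $\infty$-categories. Trimble $\infty$-categories are the algebras for an operad $T$, recalled in Section~\ref{trimble}.
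\end{examples}

\begin{definition}
The \demph{invertible} cells of an $L$-algebra form the largest class of cells of positive dimension with the following property: for each $f\colon a\to b$ in the class, there are $g\colon b\to a$ and cells $gf\to1_a$ and $fg\to1_b$ in the class. Two cells are \demph{equivalent} if there is an invertible cell from one to the other.
\end{definition}

\begin{theorem}[Fujii, Hoshino and Maehara \cite{fhm}]\label{fhm}
In an $L$-algebra, equivalence of cells is an equivalence relation. If $n\ge 1$ and all the $n$-cells in an $n$-dimensional diagram are invertible, then so is the result of applying an operation to it. This includes the case of a diagram with no $n$-cells.
\end{theorem}

\begin{definition}
A $P$-algebra is \demph{$n$-truncated}, or a \demph{weak $n$-category}, if for every $k\ge n$ there is exactly one $(k+1)$-cell from each $k$-cell to itself, and there are no other $(k+1)$-cells.
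\end{definition}

In such an algebra, parallel $n$-dimensional operations of the same arity act in the same way, since the contraction gives an $(n+1)$-cell between their results. For $L$ and $T$ we recover the usual weak $n$-categories of those theories.

\begin{lemma}
Let $C$ be a $P$-algebra. Write $\approx$ for the equivalence relation on its $n$-cells generated by its $(n+1)$-cells. There is a universal $n$-truncated quotient $\tau_nC$, with the same cells as $C$ below dimension $n$, and whose $n$-cells are the classes for $\approx$.
\end{lemma}

\begin{proof}
Let $\theta$ be an $n$-dimensional operation. Suppose that we change one $n$-cell of a diagram along an $(n+1)$-cell. The old and new diagrams are then the source and target of an $(n+1)$-dimensional diagram. Applying to it an operation $\theta\to\theta$ given by the contraction shows that $\theta$ respects $\approx$. Parallel operations agree modulo $\approx$, so the action in higher dimensions is well defined and unique. The axioms and the universal property follow.
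\end{proof}

Since the category of $P$-algebras is cocomplete, we can \demph{freely adjoin} a cell between two parallel cells of an algebra. A map out of the result is a map out of the original algebra together with a choice of image for the new cell. A \demph{finitely generated free} algebra is one obtained from the initial algebra by finitely many such steps, and its truncations are the free weak $n$-categories.

A \demph{term} is a formal expression built from the generators using operations of $L$. We will only need finitely many operations, so nothing depends on $P$ being countable or effectively given.

\begin{lemma}\label{high}
If an $L$-algebra is generated by cells of dimension at most $n$, then all of its cells of dimension greater than $n$ are invertible. In particular, two $n$-cells are related by $\approx$ if and only if they are equivalent.
\end{lemma}

\begin{proof}
Consider the cells that are invertible whenever their dimension exceeds $n$, and all of whose iterated sources and targets have the same property. By Theorem~\ref{fhm} these form a subalgebra. It contains the generators, so it is everything.
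\end{proof}

We will use two familiar structures. Call an operation \demph{$k$-local} if its $k$-dimensional source and target are the unit operation. The $k$-local operations act on cells with a fixed $k$-dimensional boundary, and are closed under composition and contraction. Choosing suitable operations of $L$ once and for all, we obtain the following.
\begin{itemize}
\item For an object $\pt$ of a $3$-truncated algebra $D$, the $1$-local operations give a bicategory $D(\pt,\pt)$. Its objects are the $1$-cells $\pt\to\pt$. We write $\circ$ for composition along $1$-cells of $D$.
\item For a $2$-cell $X$ of a $4$-truncated algebra, the $2$-local operations give a monoidal category $\End(X)$. Its objects are the $3$-cells $X\to X$, its morphisms are $4$-cells, and its unit is $1_X$.
\end{itemize}
In each case, every axiom compares two parallel operations of top dimension, and therefore holds. Maps of algebras preserve these structures strictly.

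\section{Braids in weak $\infty$-categories}\label{braids}

In this section we construct some constraint cells, and use them to state the main theorem.

\begin{definition}
Let $C_2^P$ be the $P$-algebra freely generated by an object $\pt$ and a $2$-cell $x\colon i\to i$, where $i$ is the identity $1$-cell on $\pt$.
\end{definition}

We run the Eckmann--Hilton argument in $\tau_3C_2^L$. Write $*$ for composition along objects. The contraction provides unit constraints
\[
\lambda_f\colon i*f\to f,\qquad \rho_f\colon f*i\to f
\]
for each $1$-cell $f\colon\pt\to\pt$, natural in $2$-cells up to isomorphism. It also provides an isomorphism $\lambda_i\cong\rho_i$, and shows that $\lambda=\lambda_i$ is an equivalence in the bicategory of $1$-cells. So there are isomorphisms
\begin{equation}\label{units}
\lambda\circ(1_i*x)\;\cong\;x\circ\lambda\;\cong\;\lambda\circ(x*1_i).
\end{equation}
There are two parallel operations on a pair of $2$-cells $y,z$ that are composable along an object, namely
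\[
\theta(y,z)=(y*1)\circ(1*z),\qquad \theta'(y,z)=(1*z)\circ(y*1).
\]
Let $\chi\colon\theta\to\theta'$ be given by the contraction. Suppressing associativity constraints for $\circ$, we obtain an isomorphism
\begin{equation}\label{eh}
x\circ x\circ\lambda\;\cong\;\lambda\circ\theta(x,x)\;\xrightarrow{\ 1\circ\chi\ }\;\lambda\circ\theta'(x,x)\;\cong\;x\circ x\circ\lambda,
\end{equation}
where each unlabelled step uses (\ref{units}) twice. As $\lambda$ is an equivalence, this is $\sigma\circ1_\lambda$ for a unique automorphism $\sigma$ of $x\circ x$.

Put $Y=(x\circ x)\circ x$ and $X=Y\circ Y$. Let $F$ be the free group on $s$ and $t$, and put
\[
\Phi=F\times F,\qquad b=(s,s)\in\Phi.
\]
Define $F\to\Aut(Y)$ by sending $s$ to $\sigma^2\circ1_x$, and $t$ to the conjugate of $1_x\circ\sigma^2$ by the associativity constraint. Since $\circ$ is a functor, we obtain a homomorphism
\[
\Phi\longrightarrow\Aut(Y)\times\Aut(Y)\longrightarrow\Aut(X).
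\]
Composing with the map of $L$-algebras $C_2^L\to C_2^P$ gives a homomorphism $\iota$ from $\Phi$ to the automorphism group of $X$ in $\tau_3C_2^P$.

\begin{definition}
The operad $P$ \demph{detects braids} if $\iota$ is injective.
\end{definition}

The terminal operad does not detect braids, as its $\iota$ is trivial.

\begin{definition}
Fix a $3$-cell $\hat b\colon X\to X$ of $C_2^L$ representing $\iota(b)$. Let $C^P$ be obtained from $C_2^P$ by freely adjoining two $4$-cells
\[
\alpha\colon1_X\to1_X,\qquad\beta\colon\hat b\to1_X.
\]
\end{definition}

Thus $C^P$ is freely generated by $\pt$, $x$, $\alpha$ and $\beta$. Our main theorem is the following.

\begin{theorem}\label{main}
There is an algorithm which, given a finite presentation of a group $Q$ and a word $w$ in its generators, produces a term $u_w$ denoting a $4$-cell of $C^L$. The source and target of $u_w$ depend only on the presentation. If $P$ detects braids, then the following are equivalent for words $w$ and $w'$:
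\begin{enumerate}
\item $w=w'$ in $Q$;
\item $u_w$ and $u_{w'}$ are equivalent in $C^P$;
\item $u_w=u_{w'}$ in the free weak $4$-category $\tau_4C^P$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{conclusion}.

\section{Trimble $\infty$-categories detect braids}\label{trimble}

In this section we build a Trimble $\infty$-category out of the braid groups, and show that in it $\sigma$ becomes a crossing of two strands.

Let $E$ be the topological operad in which $E(k)$ is the space of endpoint-preserving continuous maps $[0,1]\to[0,k]$. Cheng and Leinster \cite[Sections 7 and 8]{cl} show that the category of Trimble $\infty$-categories, with its product-preserving fundamental $\infty$-groupoid functor $\Pi_\infty$, is the terminal coalgebra for enrichment weakened by $E$. By Lambek's lemma it is a fixed point. So a Trimble $\infty$-category $A$ amounts to a set of objects, Trimble $\infty$-categories $A(a,a')$, and strict maps
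\begin{equation}\label{comp}
\Pi_\infty E(k)\times A(a_{k-1},a_k)\times\cdots\times A(a_0,a_1)\longrightarrow A(a_0,a_k)
\end{equation}
compatible with the operad structure.

The monad for these is a globular operad $T$, with one operation of dimension $0$. If $\pi$ has dimension $n\ge1$ and columns $\pi_1,\dots,\pi_k$, which are schemes of dimension $n-1$, then
\[
T(\pi)=(\Pi_\infty E(k))_{n-1}\times T(\pi_1)\times\cdots\times T(\pi_k).
\]
An operation acts by applying its components in the homs, and then applying (\ref{comp}). This description is due to Cheng \cite{che} in finite dimensions. It passes to the limit because the monad for $\infty$-categories agrees with the incoherent finite-dimensional ones dimension by dimension \cite[Section 8]{cl}. Each $E(k)$ is contractible, so by induction $T$ admits a contraction.

Let $\bar E(k)$ be the groupoid whose objects are the points of $E(k)$, with exactly one morphism between any two. These form an operad $\bar E$ in categories.

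\begin{definition}
Let $\cK$ be the following groupoid. An object is a finitely supported function $a\colon(0,1)\to\mathbb N$, thought of as having $a(p)$ strands at the point $p$. Its \demph{weight} $|a|$ is the total number of strands. If $|a|=|a'|$ then the morphisms $a\to a'$ are the elements of $B_{|a|}$, and otherwise there are none.
\end{definition}

\begin{lemma}
The groupoid $\cK$ is a monoid in the category of $\bar E$-algebras.
\end{lemma}

\begin{proof}
For $f\in E(k)$ and $0<y<k$, put $f^\dagger(y)=\min f^{-1}(y)$. By the intermediate value theorem, $f^\dagger\colon(0,k)\to(0,1)$ is strictly increasing, and $f<y$ on $[0,f^\dagger(y))$. Define $f(a_1,\dots,a_k)$ by moving the strands of $a_j$ at $p$ to the point $f^\dagger(j-1+p)$. On morphisms, send $f\to f'$ and braids $\phi_1,\dots,\phi_k$ to the juxtaposition $\phi_1\otimes\cdots\otimes\phi_k$. Composition in $E$ is composition of endpoint-preserving maps of intervals, and for such maps $(gf)^\dagger=f^\dagger g^\dagger$. So this is an action of $\bar E$.

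The monoid structure on objects is pointwise addition. Order the strands of $a+a'$ by position, putting those of $a$ first in the case of a tie. This interleaves the strands of $a$ with those of $a'$. Given two braids and interleavings at both ends, there is a unique \emph{layered} braid in which the first lies entirely in front of the second. Define $\phi+\phi'$ to be this braid. Composites of layered braids are layered, so $+$ is a functor. It is strictly associative, with unit $0$, since either bracketing of a triple sum is the braid with three given layers and given interleavings.

On objects, $+$ and $0$ commute with the action. On morphisms, $\bigotimes_j(\phi_j+\phi'_j)$ and $(\bigotimes_j\phi_j)+(\bigotimes_j\phi'_j)$ have the same layers. They have the same interleavings because $f^\dagger$ is increasing. So they are equal.
\end{proof}

Regard a set as a Trimble $\infty$-category by applying $\Pi_\infty$ to the discrete space. A category then gives a Trimble $\infty$-category with discrete homs, on which $E$ acts trivially. Call this product-preserving functor $J$. The homs of $J\bar E(k)$ are terminal, so the identity on objects is a map of operads $\Pi_\infty E\to J\bar E$.

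By (\ref{comp}), the $\bar E$-algebra $\cK$ therefore gives a Trimble $\infty$-category $A$ with one object and hom $J\cK$, and $A$ is a monoid. Applying (\ref{comp}) again, with $\Pi_\infty E$ acting through the terminal operad, gives a Trimble $\infty$-category $M$ with one object and hom $A$. It has one $1$-cell, its $2$-cells and $3$-cells are the objects and morphisms of $\cK$, and it is $3$-truncated.

\begin{theorem}\label{detect}
If there is a map of operads $P\to T$, then $P$ detects braids. In particular $L$ and $T$ detect braids.
\end{theorem}

\begin{proof}
Regard $M$ as a $P$-algebra. Map $\tau_3C_2^P$ to $M$ by sending $x$ to an object of $\cK$ of weight one, also called $x$. The operations of $L$ act through operations of $T$ of the same arity.

An operation with a single column acts through the $\bar E$-algebra structure alone. So on braids, composition along $2$-cells is composition in the braid group, $\circ$ is juxtaposition, and the associativity and unit constraints for $\circ$ are trivial braids. The $2$-cell $\lambda$ has weight zero. The isomorphisms (\ref{units}) are braids on one strand, so they are trivial. It follows that $\sigma$ is the same braid as $\chi$ at $(x,x)$.

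The operations $\theta$, $\theta'$ and $\chi$ have two columns. So they act by
\[
\theta(y,z)=\theta_1(y)+\theta_2(z),\qquad \theta'(y,z)=\theta'_1(y)+\theta'_2(z),\qquad\chi(y,z)=\chi_1(y)+\chi_2(z),
\]
for unary operations $\theta_j$, $\theta'_j$ and $\chi_j$ preserving weight. Hence $\chi(x,x)$ is a layered braid on two strands, with the strand of the first variable in front.

It remains to find its interleavings. The operation $\circ$ is given by a fixed $f\in E(2)$, so it places its two arguments in two fixed blocks of $(0,1)$, one entirely before the other. Now
\[
\theta_1(x)=\theta(x,0)=(x*1)\circ0,\qquad\theta_2(x)=\theta(0,x)=0\circ(1*x),
\]
whereas for $\theta'$ the two blocks are exchanged. So the strands occur in opposite orders at the two ends, and $\sigma$ is a generator of $B_2$.

Consequently $F\to\Aut(Y)=B_3$ sends $s$ and $t$ to the squares of the two Artin generators, up to order and sign. Under the standard map $B_3\to SL_2(\mathbb Z)$ these squares become
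\[
\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-2&1\end{pmatrix},
\]
which freely generate a free group. Juxtaposition $B_3\times B_3\to B_6$ is injective. So the composite of $\iota$ with the map to $M$ is injective, and hence so is $\iota$.
\end{proof}

\section{Encoding a group by a subgroup}\label{groups}

We need a version of Mihailova's construction \cite{mih} in which every generator of the subgroup is conjugate to the one element $b$. This is what allows a single free $\infty$-category to serve for all groups.

Let $Q=\langle a_1,\dots,a_m\mid r_1,\dots,r_l\rangle$. Identify $a_j$ with $t^jst^{-j}\in F$, and put $a_0=s$. The elements $a_0,\dots,a_m$ freely generate a subgroup $F'$ of $F$.

\begin{definition}
Let $b_1,\dots,b_q$ be the elements
\[
(a_j,a_j),\qquad(r_ka_jr_k^{-1},a_j)\qquad(0\le j\le m,\ 1\le k\le l)
\]
of $\Phi$, and let $H$ be the subgroup they generate. For a word $w$ in $a_1,\dots,a_m$, put
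\[
g_w=(wsw^{-1},1)\in\Phi.
\]
\end{definition}

Each $b_p$ is $h_pbh_p^{-1}$ for an explicit $h_p\in\Phi$, namely $(t^j,t^j)$ or $(r_kt^j,t^j)$.

\begin{lemma}\label{cosets}
We have $Hg_w=Hg_{w'}$ if and only if $w=w'$ in $Q$.
\end{lemma}

\begin{proof}
Let $N$ be the normal closure in $F'$ of the elements $r_ka_jr_k^{-1}a_j^{-1}$. The subgroup $H$ contains the diagonal of $F'$ and the pairs $(r_ka_jr_k^{-1}a_j^{-1},1)$, so it contains $N\times1$. The two components of any element of $H$ lie in $F'$ and are congruent modulo $N$. Hence $H\cap(F\times1)=N\times1$.

It follows that $Hg_w=Hg_{w'}$ if and only if $w^{-1}w'$ commutes with $s$ in $F'/N$. The $r_k$ are central in $F'/N$, so this holds if $w=w'$ in $Q$. Conversely, $F'/N$ maps to the free product $Q*\langle s\rangle$, in which no nontrivial element of $Q$ commutes with $s$.
\end{proof}

\section{Cells that are equivalent}\label{positive}

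In this section we define the cells $u_w$ and produce the equivalences between them. The argument takes place in an arbitrary monoidal category $\cM$, with unit $I$. We suppress its constraints in formulas, and write composition as juxtaposition.

Let $\Pic\cM$ be the group of isomorphism classes of invertible objects. If $y$ is invertible, tensoring with $y$ on either side gives a bijection $\cM(I,I)\to\cM(y,y)$. So for each $a\colon I\to I$ there is a unique ${}^ya\colon I\to I$ with
\[
{}^ya\otimes1_y=1_y\otimes a.
\]
By naturality ${}^ya$ depends only on the class of $y$, and uniqueness gives ${}^{y\otimes y'}a={}^y({}^{y'}a)$. Thus $\Pic\cM$ acts on $\cM(I,I)$.

\begin{lemma}\label{absorb}
Let $\beta_p\colon y_p\to I$ for $1\le p\le q$, with each $y_p$ invertible, and put $\bar\beta=\beta_1\otimes\cdots\otimes\beta_q$. Then
\[
({}^ha)\,\bar\beta=a\,\bar\beta
\]
for every $a\colon I\to I$ and every $h$ in the subgroup of $\Pic\cM$ generated by $y_1,\dots,y_q$.
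\end{lemma}

\begin{proof}
By functoriality of $\otimes$,
\[
a\,\beta_p=\beta_p\otimes a=\beta_p\,(1_{y_p}\otimes a)=\beta_p\,({}^{y_p}a\otimes1_{y_p})={}^{y_p}a\otimes\beta_p=({}^{y_p}a)\,\beta_p.
\]
For each $p$, the morphism $\bar\beta$ factors as a morphism into $y_p$ followed by $\beta_p$. So the required equation holds for $h=y_p$. The elements $h$ for which it holds for all $a$ form a subgroup.
\end{proof}

A \demph{letter} is one of the four standard generators of $\Phi$ or one of their inverses.

\begin{definition}
A \demph{$\Phi$-structure} on $\cM$ consists of
\begin{itemize}
\item a homomorphism $\Phi\to\Pic\cM$;
\item objects $\hat b$ and $\hat e$ representing the images of $b$ and of each letter $e$;
\item isomorphisms $\varepsilon_e\colon\hat e\otimes\widehat{e^{-1}}\to I$; and
\item morphisms $\alpha\colon I\to I$ and $\beta\colon\hat b\to I$.
\end{itemize}
\end{definition}

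Given a $\Phi$-structure, a letter $e$ and a morphism $\gamma\colon y\to I$, put
\[
e\cdot\gamma=\varepsilon_e\,(1\otimes\gamma\otimes1)\colon\ \hat e\otimes y\otimes\widehat{e^{-1}}\longrightarrow I.
\]
For $a\colon I\to I$ we have $1_{\hat e}\otimes a\otimes1={}^ea\otimes1\otimes1$, and therefore
\begin{equation}\label{conj}
{}^ea=(e\cdot a)\,\varepsilon_e^{-1}.
\end{equation}
By iteration we obtain $h\cdot\gamma$ for any word $h$ in the letters, and an explicit formula for ${}^ha$.

\begin{definition}\label{uw}
With the notation of Section~\ref{groups}, put
\[
\bar\beta=(h_1\cdot\beta)\otimes\cdots\otimes(h_q\cdot\beta),\qquad u_w=({}^{g_w}\alpha)\,\bar\beta.
\]
\end{definition}

The source of $u_w$ is that of $\bar\beta$, which does not depend on $w$, and its target is $I$.

\begin{proposition}\label{pos}
In any monoidal category with a $\Phi$-structure, if $w=w'$ in $Q$ then $u_w=u_{w'}$.
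\end{proposition}

\begin{proof}
By Lemma~\ref{cosets}, $g_{w'}=hg_w$ for some $h\in H$. The source of $h_p\cdot\beta$ represents the image of $b_p$ in $\Pic\cM$, and the $b_p$ generate $H$. Now apply Lemma~\ref{absorb} with $a={}^{g_w}\alpha$.
\end{proof}

\section{Cells that are not equivalent}\label{negative}

We now construct the separating model. Starting from a weak $3$-category, we add $4$-cells that record two things: the subgroup generated by the braids that have been absorbed, and the positions of $\alpha$ up to that subgroup. To do this for an arbitrary operad, we first describe a convenient way of making $4$-truncated algebras.

\begin{definition}\label{system}
A \demph{$P$-system of $2$-categories} $\cX$ consists of the following.
\begin{itemize}
\item Sets of $0$-cells and $1$-cells, forming an algebra for the operations of $P$ of dimension at most $1$.
\item A strict $2$-category $\cX(f,g)$ for each parallel pair of $1$-cells.
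\item For each $2$-dimensional operation $\theta\in P(\pi)$ and each labelling of the $0$-cells and $1$-cells of $\pi$, a $2$-functor
\[
\theta\colon\prod_e\cX(f_e,g_e)\longrightarrow\cX(f,g).
\]
Here $e$ runs over the $2$-cells of $\pi$, which we call \demph{slots}. The $1$-cells $f_e$ and $g_e$ label the boundary of $e$, and $f$ and $g$ are the results of the source and target of $\theta$.
\item A $2$-natural isomorphism $c_{\theta,\theta'}\colon\theta\to\theta'$ for each parallel pair of such operations of the same arity.
\end{itemize}
These are required to satisfy three axioms.
\begin{itemize}
\item[(S1)] The unit operation acts as the identity, and a composite operation acts as the composite $2$-functor.
\item[(S2)] $c_{\theta,\theta}=1$ and $c_{\theta',\theta''}\,c_{\theta,\theta'}=c_{\theta,\theta''}$.
\item[(S3)] The isomorphism $c$ between two composite operations $\theta(\theta_e)$ and $\theta'(\theta'_e)$, whose corresponding components are parallel and of the same arity, is the horizontal composite of $c_{\theta,\theta'}$ with the $c_{\theta_e,\theta'_e}$.
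\end{itemize}
\end{definition}

The next proposition is proved in the Appendix.

\begin{proposition}\label{structure}
\mbox{}
\begin{enumerate}
\item A $P$-system determines a $4$-truncated $P$-algebra, whose $2$-, $3$- and $4$-cells are the objects, $1$-cells and $2$-cells of the $\cX(f,g)$. An operation of dimension at least $3$, with $2$-dimensional source $\theta$ and target $\theta'$, acts by composing within each slot, applying $\theta$, and whiskering by $c_{\theta,\theta'}$.
\item Every $3$-truncated $P$-algebra arises in this way from a system in which each $\cX(f,g)$ is an ordinary category.
\end{enumerate}
\end{proposition}

In particular, $2$-local operations act by strict composition. So the monoidal category $\End(X)$ in such an algebra is the category of endomorphisms of $X$ in the $2$-category containing it.

\begin{definition}
For a group $G$, let $\Lambda(G)$ be the set of pairs $(K,S)$, where $K$ is a subgroup of $G$ and $S$ is a set of homomorphisms $\Phi\to G$ closed under conjugation by $K$.
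\end{definition}

Ordered by inclusion, $\Lambda(G)$ has finite joins. The join of $(K,S)$ and $(K',S')$ consists of the subgroup generated by $K$ and $K'$, together with the closure of $S\cup S'$ under conjugation by that subgroup. The least element is $(1,\emptyset)$.

A homomorphism $\phi\colon G\to G'$ induces a map $\phi_*(K,S)=(\phi K,\phi\circ S)$. This is functorial in $\phi$ and preserves finite joins. For a morphism $f\colon Z\to Z'$ in a groupoid, write
\[
f^*\colon\Lambda(\Aut Z')\longrightarrow\Lambda(\Aut Z)
\]
for the map induced by $g\mapsto f^{-1}gf$.

\begin{definition}
Let $\cG$ be a groupoid. The $2$-category $\cG^\sharp$ has the same objects and $1$-cells as $\cG$. For $f,f'\colon Z\to Z'$, a $2$-cell $f\to f'$ is an element $(K,S)$ of $\Lambda(\Aut Z)$ with $f^{-1}f'\in K$. Vertical composition is join. The horizontal composite of $\mu\colon f\to f'$ followed by $\nu\colon g\to g'$ is
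\[
\mu\vee f^*\nu\colon gf\to g'f'.
\]
\end{definition}

\begin{lemma}\label{sharp}
This defines a strict $2$-category, whose only invertible $2$-cells are identities. Each functor $\theta\colon\prod_e\cG_e\to\cG$ of finitely many variables extends to a $2$-functor $\theta^\sharp\colon\prod_e\cG_e^\sharp\to\cG^\sharp$, compatibly with identities, substitution and permutation of variables. Every natural transformation $\theta\to\theta'$ is $2$-natural $\theta^\sharp\to\theta'^\sharp$.
\end{lemma}

\begin{proof}
The composites are well defined because $f^{-1}f''=(f^{-1}f')(f'^{-1}f'')$ and
\[
(gf)^{-1}g'f'=\bigl(f^{-1}(g^{-1}g')f\bigr)(f^{-1}f').
\]
The associativity and unit laws follow from functoriality of $f^*$ and its preservation of joins. The elements $f^*\nu$ and $f'^*\nu$ differ by conjugation by $f^{-1}f'$, which lies in the subgroup of $\mu$. So
\[
\mu\vee f^*\nu=\mu\vee f'^*\nu,
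\]
and this gives the interchange law. A join is the least element only if both its terms are, so invertible $2$-cells are identities.

For a tuple of objects $Z=(Z_e)$, let $\theta^e\colon\Aut Z_e\to\Aut\theta(Z)$ apply $\theta$ with identities in the other variables. For $2$-cells $\mu_e\colon f_e\to f'_e$ with source objects $Z_e$, put
\[
\theta^\sharp\bigl((\mu_e)_e\bigr)=\bigvee_e\theta^e_*\mu_e.
\]
Its subgroup contains $\theta(f)^{-1}\theta(f')=\prod_e\theta^e(f_e^{-1}f'_e)$, so it is a $2$-cell $\theta(f)\to\theta(f')$. The map $\theta^\sharp$ preserves finite joins. It preserves horizontal composition because $\theta(f)^*\theta^e_*=\theta^e_*f_e^*$. Under substitution of functors the homomorphisms $\theta^e$ compose, so the construction respects substitution. It evidently respects identities and permutations.

Finally, if $c\colon\theta\to\theta'$ is natural then $c_Z^*\,\theta'^e_*=\theta^e_*$ for each $e$. Taking joins gives $c_Z^*\,\theta'^\sharp(\mu)=\theta^\sharp(\mu)$, which is $2$-naturality.
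\end{proof}

\begin{corollary}\label{dsharp}
Let $D$ be a $3$-truncated $P$-algebra in which every $3$-cell is invertible. Then there is a $4$-truncated $P$-algebra $D^\sharp$, with a map $D\to D^\sharp$ that is the identity in dimensions at most $3$, obtained by replacing each groupoid $D(f,g)$ by $D(f,g)^\sharp$.
\end{corollary}

\begin{proof}
By Proposition~\ref{structure}(ii), $D$ comes from a system of groupoids. By Lemma~\ref{sharp}, applying $\sharp$ gives a system of $2$-categories. Now use Proposition~\ref{structure}(i). The inclusion respects the action because the same formula defines it on both sides.
\end{proof}

Suppose now that $X$ is an object of a groupoid $\cG$, and $\iota\colon\Phi\to\Aut X$ is a homomorphism. The monoidal category $\End(X)$ in $\cG^\sharp$ has a $\Phi$-structure given by $\iota$ and
\begin{equation}\label{model}
\alpha=(1,\{\iota\}),\qquad\beta=(\langle\iota b\rangle,\emptyset).
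\end{equation}
There is no choice in the remaining data, since the only isomorphisms in $\End(X)$ are identities.

\begin{proposition}\label{neg}
If $\iota$ is injective and $u_w=u_{w'}$ for this $\Phi$-structure, then $w=w'$ in $Q$.
\end{proposition}

\begin{proof}
By the definition of horizontal composition, $e\cdot\gamma=(\cj_{\iota e})_*\gamma$. Together with (\ref{conj}), this gives
\[
{}^g\alpha=(1,\{\iota\circ\cj_g\}),\qquad h_p\cdot\beta=(\langle\iota b_p\rangle,\emptyset).
\]
In the tensor product $\bar\beta$, the element $\iota b_p$ is conjugated by an element of the subgroup generated by the $\iota b_{p'}$ with $p'>p$. So the subgroup generated is unchanged, and $\bar\beta=(\iota H,\emptyset)$. Hence
\[
u_w=\bigl(\iota H,\ \{\iota\circ\cj_{hg_w}:h\in H\}\bigr).
\]
If $u_w=u_{w'}$, then $\iota\circ\cj_{g_{w'}}=\iota\circ\cj_{hg_w}$ for some $h\in H$. Since $\iota$ is injective and $\Phi$ has trivial centre, $g_{w'}=hg_w$. The result follows from Lemma~\ref{cosets}.
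\end{proof}

\section{The word problem}\label{conclusion}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cM$ be the monoidal category $\End(X)$ in $\tau_4C^L$. By Lemma~\ref{high}, all $3$-cells and $4$-cells of $C_2^L$ are invertible. So $3$-cells $X\to X$ of $C_2^L$ are invertible objects of $\cM$, and they are isomorphic if they agree in $\tau_3C_2^L$. Thus $\iota$ induces a homomorphism $\Phi\to\Pic\cM$. Choose terms for the finitely many cells $\hat e$, $\varepsilon_e$ and $\varepsilon_e^{-1}$. With $\hat b$, $\alpha$ and $\beta$, these give a $\Phi$-structure on $\cM$.

Definition~\ref{uw} and formula~(\ref{conj}) build $u_w$ from this finite list of cells, using composition, tensor product, identities and the monoidal constraints. Each of these is a fixed operation of $L$. The words $h_p$ and $g_w$ are computable from the presentation and $w$. This gives the algorithm.

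Suppose that (i) holds. By Proposition~\ref{pos}, $u_w=u_{w'}$ in $\tau_4C^L$. By Lemma~\ref{high} they are equivalent in $C^L$. The map $C^L\to C^P$ preserves invertible cells, so (ii) holds. Clearly (ii) implies (iii).

Suppose that (iii) holds, and put $D=\tau_3C_2^P$. By Proposition~\ref{structure}, the invertible $3$-cells of $D$, with all the cells of lower dimension, determine a subalgebra. It contains the generators, so every $3$-cell of $D$ is invertible. Corollary~\ref{dsharp} therefore gives a map
\[
C_2^P\longrightarrow D\longrightarrow D^\sharp.
\]
Extend this to $C^P$ by sending $\alpha$ and $\beta$ to the $4$-cells (\ref{model}) for the groupoid $\cG=D(i,i)$. Since $D^\sharp$ is $4$-truncated, the extension factors through $\tau_4C^P$.

The resulting strict monoidal functor from $\cM$ to the category $\End(X)$ in $\cG^\sharp$ carries our $\Phi$-structure to (\ref{model}). So $u_w=u_{w'}$ there too. As $P$ detects braids, $\iota$ is injective, and Proposition~\ref{neg} gives (i).
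\end{proof}

Write $\tau_\infty C=C$.

\begin{corollary}\label{unsolvable}
Let $4\le n\le\infty$, and let $P$ be the Batanin--Leinster operad, the Trimble operad, or any other operad with contraction that detects braids. Then no algorithm decides whether two terms denote equivalent $4$-cells of the free weak $n$-category $\tau_nC^P$. This remains true for terms with a suitable fixed source and target.
\end{corollary}

\begin{proof}
The first two operads detect braids by Theorem~\ref{detect}. Equivalence in $\tau_nC^P$ is implied by condition (ii) of Theorem~\ref{main}, and implies condition (iii). Take $Q$ to have unsolvable word problem.
\end{proof}

For $n=4$, equivalence of $4$-cells is just equality. So a theory of weak $4$-categories given by a contractible globular operad cannot both detect braids and have computable normal forms in its free algebras.

The cells of a finitely generated free $L$-algebra can be represented as finite syntax trees, with decidable equality and computable sources and targets \cite{dfmrv}. So one can search for an equivalence, but there is no way of knowing when to stop.

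\begin{corollary}
There is no computable function $f$ such that any two equivalent $4$-cells of $C^L$ of size at most $k$ are joined by a $5$-cell of size at most $f(k)$.
\end{corollary}

\begin{proof}
Every $5$-cell of $C^L$ is invertible, by Lemma~\ref{high}. Given such an $f$, we could decide equivalence by listing the finitely many $5$-cells of size at most $f(k)$, contradicting Corollary~\ref{unsolvable}.
\end{proof}

Propositions~\ref{pos} and~\ref{neg} do not mention globular operads, so they also apply to the homotopy-theoretic definitions. We use the double delooping functor $\mathrm B^2$ from $E_2$-algebras in $(\infty,2)$-categories to $(\infty,4)$-categories \cite{gh}.

Let $\mathbb B\simeq\coprod_kBB_k$ be the free $E_2$-space on a point $x$. Then $\mathrm B^2\mathbb B$ is freely generated by an object and a $2$-cell on its identity. Put $X=x^6$, and let $\iota\colon\Phi\to B_6=\Aut X$ be the embedding found in the proof of Theorem~\ref{detect}.

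\begin{theorem}
Let $n\ge4$, and let $\mathcal C$ be the $(\infty,n)$-category obtained from $\mathrm B^2\mathbb B$ by freely attaching $4$-cells $\alpha\colon1_X\to1_X$ and $\beta\colon\iota(b)\to1_X$. Then $u_w$ and $u_{w'}$ are equivalent $4$-cells of $\mathcal C$ if and only if $w=w'$ in $Q$.
\end{theorem}

\begin{proof}
The homotopy category of endomorphisms of $X$ in $\mathcal C$ is monoidal, and its morphisms are equivalence classes of $4$-cells. It has a $\Phi$-structure given by $\iota$, $\alpha$ and $\beta$, which defines the $u_w$. Proposition~\ref{pos} gives one implication.

The fundamental groupoid $\cG$ of $\mathbb B$ is an algebra for the operad of fundamental groupoids of the little discs operad. By Lemma~\ref{sharp}, so is the $2$-category $\cG^\sharp$, and $\cG\to\cG^\sharp$ is a map of algebras. We obtain a map $\mathrm B^2\mathbb B\to\mathrm B^2\cG^\sharp$, which extends to $\mathcal C$ by (\ref{model}). Proposition~\ref{neg} gives the other implication.
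\end{proof}

\begin{remark}
The proof needs one dimension for the strands, one for the braids, and one for the cells that absorb them. The strands must be at least $2$-dimensional in order to braid. So the argument does not apply to weak $3$-categories, and leaves open the conjecture of \cite{dv2} for that dimension.
\end{remark}

\appendix

\section{Appendix: Algebras from systems of $2$-categories}

Here we prove Proposition~\ref{structure}. We use the following description of pasting schemes. A scheme $\pi$ of dimension $n\ge3$ consists of its $2$-dimensional boundary $\pi_0$, together with a scheme $\pi_e$ of dimension $n-2$ for each slot $e$ of $\pi_0$. A diagram of shape $\pi$ consists of a labelling of the $0$-cells and $1$-cells of $\pi_0$, together with a diagram of shape $\pi_e$ in the hom from $f_e$ to $g_e$ for each $e$.

\begin{proof}[Proof of Proposition~\ref{structure}(i)]
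Regard each $\cX(f,g)$ as a strict $\infty$-category with only identities above dimension $2$, and write a dot for composition along its objects. These are the homs of a globular set. Operations of dimension at most $2$ act on it as given, and satisfy the algebra axioms by (S1).

Let $\xi\in P(\pi)$ have dimension $n\ge3$, with $2$-dimensional source $\theta$ and target $\theta'$. Given a diagram of shape $\pi$, let $z_e$ be the strict composite in the slot $e$, running from the object $Z_e$ to the object $Z'_e$. Define the result of $\xi$ to be
\begin{equation}\label{action}
c_{\theta,\theta'}(Z')\cdot\theta(z)\;=\;\theta'(z)\cdot c_{\theta,\theta'}(Z).
\end{equation}
If $n=3$, this has source $\theta(Z)$ and target $\theta'(Z')$, as required. If $n\ge4$, the source and target of $\xi$ have the same $\theta$ and $\theta'$, so (\ref{action}) again respects sources and targets. By (S1) and (S2), unit operations act as identities.

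For associativity, suppose that $\pi$ is labelled by operations, and that we evaluate in two steps. Fix a slot $e$. The objects of $\pi_e$ are labelled by $2$-dimensional operations $\theta_{e,0},\dots,\theta_{e,m_e}$, which are parallel and have the same arity. Every cell of positive dimension in the $j$th column of $\pi_e$ is labelled by an operation with $2$-dimensional source $\theta_{e,j-1}$ and target $\theta_{e,j}$. So (\ref{action}) evaluates all these cells by the same $2$-functor, followed by the same whiskering. Both preserve composition within the column. The column therefore has composite
\[
c_{\theta_{e,j-1},\theta_{e,j}}\cdot\theta_{e,j-1}(z_{e,j}),
\]
where $z_{e,j}$ is the tuple of strict composites of all the input cells belonging to that column.

Now compose the columns. Using $2$-naturality to move the isomorphisms $c$ to the left, and (S2) to combine them, we find that the slot $e$ has composite
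\[
c_{\theta_{e,0},\theta_{e,m_e}}\cdot\theta_{e,0}(z_e),\qquad\text{where } z_e=z_{e,m_e}\cdot\ldots\cdot z_{e,1}.
\]
This includes the case $m_e=0$, in which $z_e$ is an identity. Applying $\xi$ gives
\[
c_{\theta,\theta'}\cdot\theta\bigl((c_{\theta_{e,0},\theta_{e,m_e}})_e\bigr)\cdot\theta\bigl((\theta_{e,0}(z_e))_e\bigr).
\]
On the other hand, the composite operation has $2$-dimensional source $\theta(\theta_{e,0})$ and target $\theta'(\theta_{e,m_e})$, and the strict composites in its slots are the entries of the tuples $z_e$. By (S1) and (S3), formula (\ref{action}) for the composite operation is the expression just displayed. So we have an algebra, and it is $4$-truncated by construction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}(ii)]
Let $D$ be $3$-truncated. The result of a $3$-dimensional operation on $D$ depends only on its arity, source and target. By contractibility, there is an operation for each arity and each parallel pair of operations on its boundary.

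Let $D(f,g)$ be the category of $2$-cells $f\to g$ and $3$-cells between them, with composition and identities given by $2$-local operations. Extend a $2$-dimensional operation $\theta$ to morphisms by using an operation $\theta\to\theta$ with one $3$-cell in each slot. Define $c_{\theta,\theta'}$ by an operation $\theta\to\theta'$ with no $3$-cell in any slot.

We must check the category axioms, functoriality of $\theta$, naturality of $c$, the axioms (S1)--(S3) on morphisms, and that (\ref{action}) recovers the given action in dimension $3$. Each of these equates the results of two $3$-dimensional operations with the same arity, source and target. So all of them hold. Above dimension $3$ the action on $D$ is unique.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bat}
M.~A. Batanin.
Monoidal globular categories as a natural environment for the theory of weak $n$-categories.
\emph{Advances in Mathematics}, 136:39--103, 1998.

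\bibitem{che}
Eugenia Cheng.
Comparing operadic theories of $n$-category.
\emph{Homology, Homotopy and Applications}, 13(2):217--249, 2011.

\bibitem{cc}
Eugenia Cheng and Alexander S. Corner.
Weak vertical composition.
\emph{Theory and Applications of Categories}, 39, 2023.

\bibitem{cl}
Eugenia Cheng and Tom Leinster.
Weak $\infty$-categories via terminal coalgebras.
\emph{Theory and Applications of Categories}, 34, 2019.
Also arXiv:1212.5853.

\bibitem{dfmrv}
Christopher Dean, Eric Finster, Ioannis Markakis, David Reutter and Jamie Vicary.
Computads for weak $\omega$-categories as an inductive type.
\emph{Advances in Mathematics}, 450:109739, 2024.

\bibitem{dv1}
Antonin Delpeuch and Jamie Vicary.
Normalization for planar string diagrams and a quadratic equivalence algorithm.
\emph{Logical Methods in Computer Science}, 18(1), 2022.

\bibitem{dv2}
Antonin Delpeuch and Jamie Vicary.
The word problem for braided monoidal categories is unknot-hard.
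In \emph{Proceedings of Applied Category Theory 2021}, EPTCS 372, 2022.

\bibitem{frrv}
Eric Finster, David Reutter, Alex Rice and Jamie Vicary.
A type theory for strictly unital $\infty$-categories.
In \emph{Proceedings of LICS}, 2022.

\bibitem{fhm}
Soichiro Fujii, Keisuke Hoshino and Yuki Maehara.
Weakly invertible cells in a weak $\omega$-category.
\emph{Higher Structures}, 8(2):386--415, 2024.

\bibitem{gh}
David Gepner and Rune Haugseng.
Enriched $\infty$-categories via non-symmetric $\infty$-operads.
\emph{Advances in Mathematics}, 279:575--716, 2015.

\bibitem{jk}
Andr\'e Joyal and Joachim Kock.
Weak units and homotopy 3-types.
In \emph{Categories in Algebra, Geometry and Mathematical Physics}, Contemporary Mathematics 431, 2007.

\bibitem{js}
Andr\'e Joyal and Ross Street.
Braided tensor categories.
\emph{Advances in Mathematics}, 102:20--78, 1993.

\bibitem{lei}
Tom Leinster.
\emph{Higher Operads, Higher Categories}.
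Cambridge University Press, 2004.

\bibitem{lt}
E.~Liberman and M.~Teicher.
The Hurwitz equivalence problem is undecidable.
Preprint, 2005.

\bibitem{ls}
Roger C. Lyndon and Paul E. Schupp.
\emph{Combinatorial Group Theory}.
Springer, 1977.

\bibitem{mac}
Saunders Mac Lane.
Natural associativity and commutativity.
\emph{Rice University Studies}, 49(4):28--46, 1963.

\bibitem{makanina}
T.~A. Makanina.
The occurrence problem for the braid group $B_{n+1}$ with $n+1\ge5$.
\emph{Matematicheskie Zametki}, 29, 1981.

\bibitem{mak}
Michael Makkai.
The word problem for computads.
Manuscript, 2005.

\bibitem{mih}
K.~A. Mihailova.
The occurrence problem for direct products of groups.
\emph{Doklady Akademii Nauk SSSR}, 119:1103--1105, 1958.

\end{thebibliography}

\end{document}
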